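\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\ca}{ca}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\gr}{gr}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\af}{\mathfrak a}
\newcommand{\df}{\mathfrak d}

\begin{document}

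\title{The cohomology annihilator of determinantal rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be the coordinate ring of the $m\times n$ matrices of rank at most $r$ over a field of characteristic zero, where $1\le r<m\le n$. We prove that the common annihilator of the functors $\Ext^1_R(M,-)$, with $M$ maximal Cohen--Macaulay, is the $(n-r)$th power of the ideal of $r$-minors, and that this ideal is also the Cohen--Macaulay test ideal of $R$. We then show that the cohomology annihilator of a reduced standard graded Gorenstein algebra begins exactly in the degree given by the regularity. This leads to the cohomology annihilator of every Gorenstein determinantal ring of a generic, symmetric or alternating matrix.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a commutative Noetherian ring. All modules are finitely generated, except for local cohomology modules. For $i\ge0$, let $\ca^i(R)$ be the ideal of those elements which annihilate $\Ext^j_R(M,N)$ for all $j\ge i$ and all $R$-modules $M$ and $N$. Following Iyengar and Takahashi \cite{IT1}, one calls
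\[
\ca(R)=\bigcup_{i\ge0}\ca^i(R)
\]
the \emph{cohomology annihilator} of $R$. If $R$ is Cohen--Macaulay of dimension $d$, there are two related ideals,
\[
\af(R)=\bigcap_{M,N}\operatorname{Ann}\Ext^1_R(M,N)
\qquad\text{and}\qquad
\tau(R)=\bigcap_{M}\tr(M).
\]
Here $M$ runs over the nonzero maximal Cohen--Macaulay modules, $N$ is arbitrary, and $\tr(M)$ is the sum of the images of all homomorphisms $M\to R$. Since $d$th syzygies are maximal Cohen--Macaulay, we have $\af(R)\subseteq\ca^{d+1}(R)$. Elements of $\af(R)$ are the standard tool for reducing questions on Cohen--Macaulay modules to modules of finite length, see \cite[Chapter 6]{Y}. The ideal $\tau(R)$ is the \emph{Cohen--Macaulay test ideal}, studied by P\'erez and R.G. \cite{PR} as an analogue of the test ideal of tight closure theory.

The general results on these ideals describe radicals or give lower bounds. Wang \cite{W} showed that for complete Cohen--Macaulay local rings containing a field, the Jacobian ideal lies in $\af(R)$; see \cite{IT2} for extensions. For an algebra of finite type over a field, $\ca(R)$ defines the singular locus \cite{IT1}. Much less is known about the problem of finding the ideals themselves. Esentepe \cite{E} proved that $\ca(R)$ is the conductor when $R$ is a reduced complete Gorenstein local ring of dimension one. In \cite{BPR}, the ideal $\tau(R)$ is computed for several rings of finite or countable Cohen--Macaulay type from the lists of their indecomposable modules.

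Here we address this problem for determinantal rings, where in general no such list is available. Throughout, $K$ is a field of characteristic zero. Let $X$ be an $m\times n$ matrix of indeterminates, let $1\le r<m\le n$, and set $R=K[X]/I_{r+1}(X)$ and $\pp=I_r(X)R$. The prime ideal $\pp$ defines the singular locus. The entries of the Jacobian matrix lie in $\pp$, so the Jacobian ideal lies in $\pp^{(m-r)(n-r)}$. In Section~1 we show that
\[
\af(R)=\tau(R)=\pp^{n-r},
\]
see Theorem~\ref{test}. For the upper bound we use the traces of rank one modules computed by Ficarra, Herzog, Stamate and Trivedi \cite{FHST}. The lower bound comes from Noether differents.

Section~2 concerns an arbitrary reduced standard graded Gorenstein $K$-algebra of positive dimension. By Theorem~\ref{initial}, the least degree of a nonzero form in its cohomology annihilator is its Castelnuovo--Mumford regularity. This already determines the cohomology annihilator for the Pl\"ucker rings of Grassmannians.

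In Section~3 we apply this result to a slice transversal to the singular locus of a determinantal ring. Theorem~\ref{gorenstein} gives $\ca(R)$ for all Gorenstein rings defined by the minors of a generic or a generic symmetric matrix, or by the Pfaffians of a generic alternating matrix. For a generic matrix which is not square, our result on $\ca(R)$ is only partial. We prove that $\pp^{n-r}\subseteq\ca(R)\subseteq\pp^{m-r}$, and that the second inclusion is an equality if $m=2$. We do not determine $\ca(R)$ for $3\le m<n$, and we make no claim in positive characteristic.

\section{The Cohen--Macaulay test ideal of determinantal rings}

An $R$-module $M$ is called maximal Cohen--Macaulay if $\depth M_\qq\ge\dim R_\qq$ for all prime ideals $\qq$. For a standard graded $K$-algebra $R$, we write $\mm$ for the graded maximal ideal and $\widehat R$ for the $\mm$-adic completion. The main result of this section is the following.

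\begin{Theorem}\label{test}
Let $X$ be an $m\times n$ matrix of indeterminates, let $1\le r<m\le n$, and set $R=K[X]/I_{r+1}(X)$ and $\pp=I_r(X)R$. Then
\[
\af(R)=\tau(R)=\pp^{n-r}
\qquad\text{and}\qquad
\af(\widehat R)=\tau(\widehat R)=\pp^{n-r}\widehat R.
\]
\end{Theorem}

We prepare the proof with three lemmas. Recall that an element $x$ annihilates $\Ext^1_R(M,-)$ if and only if multiplication by $x$ on $M$ factors through a free module.

\begin{Lemma}\label{compare}
Let $R$ be a Cohen--Macaulay domain containing $\mathbb Q$. Then $\af(R)\subseteq\tau(R)$.
\end{Lemma}

\begin{proof}
Let $x\in\af(R)$, and let $M\ne0$ be maximal Cohen--Macaulay. Then $M$ has positive rank, and there are $\varphi_i\in\Hom_R(M,R)$ and $v_i\in M$ with $xv=\sum_i\varphi_i(v)v_i$ for all $v\in M$. Taking the trace of this endomorphism over the field of fractions, we get $x\cdot\rank M=\sum_i\varphi_i(v_i)$. Hence $x\in\tr(M)$.
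\end{proof}

Let $R$ be a standard graded Cohen--Macaulay $K$-algebra of dimension $d$ with graded canonical module $\omega_R$. Let $A\subseteq R$ be the polynomial ring generated by a system of parameters consisting of linear forms. Then $R$ is a free $A$-module. The \emph{Noether different} of $R$ over $A$ is the image of
\[
\{u\in R\otimes_AR : (x\otimes1)u=(1\otimes x)u \text{ for all } x\in R\}
\]
under the multiplication map $R\otimes_AR\to R$. We denote by $\df(R)$ the sum of these ideals over all such $A$. It is stable under the graded $K$-automorphisms of $R$.

Part (a) of the next lemma is classical, see \cite{W} and \cite[Chapter 6]{Y}. The relation between the Noether different and the trace which is used in part (b) goes back to \cite{AB}.

\begin{Lemma}\label{different}
Let $R$ be a standard graded Cohen--Macaulay $K$-algebra of dimension $d$.
\begin{enumerate}
\item[(a)] We have $\df(R)\subseteq\af(R)$ and $\df(R)\widehat R\subseteq\af(\widehat R)$.
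\item[(b)] If there is an injective homomorphism $\varphi\colon\omega_R\to R$ which is homogeneous of degree $e$, then $\df(R)$ contains a nonzero form of degree $d+e$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $u=\sum_ia_i\otimes b_i$ be as in the definition, and let $M$ be maximal Cohen--Macaulay. Then $M$ is projective over $A$. So $R\otimes_AM$ is projective over $R$, where $R$ acts on the left factor. The condition on $u$ shows that the map
\[
M\longrightarrow R\otimes_AM,\qquad v\longmapsto\sum_ia_i\otimes b_iv,
\]
is $R$-linear. Its composition with the natural map $R\otimes_AM\to M$ is multiplication by $\sum_ia_ib_i$. This gives the first inclusion. The same argument applies to $\widehat R=R\otimes_A\widehat A$, which is finite and free over the regular local ring $\widehat A$.

(b) We have $\omega_R=\Hom_A(R,A)(-d)$. Let $b_1,\dots,b_\ell$ be a homogeneous $A$-basis of $R$, and let $b_1^*,\dots,b_\ell^*$ be the dual basis. Under the isomorphism $\Hom_A(R,A)\otimes_AR\cong\End_A(R)$, the element $w=\sum_ib_i^*\otimes b_i$ corresponds to the identity. Both $(x\otimes1)w$ and $(1\otimes x)w$ correspond to multiplication by $x$, so they are equal. Applying $\varphi\otimes1$, we find that the Noether different contains
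\[
z=\sum_i\varphi(b_i^*)b_i=\varphi\Big(\sum_ib_ib_i^*\Big)=\varphi(\Tr_{R/A}).
\]
The trace $\Tr_{R/A}$ has degree $0$ in $\Hom_A(R,A)$, and hence degree $d$ in $\omega_R$. It is nonzero, because $\Tr_{R/A}(1)=\ell$. Thus $z$ is a nonzero form of degree $d+e$.
\end{proof}

Now let $R$ be as in Theorem~\ref{test}. The group $G=\GL_m(K)\times\GL_n(K)$ acts on $R$ by row and column operations. Let $\delta_i$ be the upper left $i$-minor of $X$. For a sequence of integers $\lambda=(\lambda_1\ge\dots\ge\lambda_r\ge0)$ we put
\[
\delta_\lambda=\delta_1^{\lambda_1-\lambda_2}\cdots\delta_{r-1}^{\lambda_{r-1}-\lambda_r}\delta_r^{\lambda_r}.
\]
This is a form of degree $\lambda_1+\dots+\lambda_r$. Let $M_\lambda$ be the $K$-span of its orbit. By \cite{DEP}, the $M_\lambda$ are pairwise non-isomorphic irreducible $G$-modules, and
\begin{equation}\label{decomposition}
R=\bigoplus_\lambda M_\lambda.
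\end{equation}
Consequently, a $G$-stable subspace of $R$ is the sum of those $M_\lambda$ for which it contains $\delta_\lambda$.

\begin{Lemma}\label{irreducible}
For each $j\ge1$, the ideal $\pp^j$ is generated by its component of degree $rj$, and this component is an irreducible $G$-module.
\end{Lemma}

\begin{proof}
The component in question is spanned by the products of $j$ minors of size $r$, so it generates $\pp^j$. Each of these products has degree at most $j$ in the entries of the first row, whereas $\delta_\lambda$ has degree $\lambda_1$ in them. If $\delta_\lambda$ belongs to the component, it follows that $\lambda_1\le j$ and $\lambda_1+\dots+\lambda_r=rj$. This forces $\lambda=(j,\dots,j)$.
\end{proof}

The ring $R$ is a Cohen--Macaulay domain of dimension $d=r(m+n-r)$, see \cite{BV}. Let $Q\subseteq R$ be generated by the maximal minors of the submatrix formed by the first $r$ columns of $X$. We need the following published results.
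\begin{enumerate}
\item[(i)] Up to a shift, $\omega_R\cong Q^{n-m}$ \cite[Theorem 7.3.6]{BH}. Moreover $a(R)=-rn$, that is, the least degree of a nonzero element of $\omega_R$ is $rn$ \cite{BH1}.
\item[(ii)] The ideal $Q^{n-r}$ is a maximal Cohen--Macaulay module \cite[Theorem 4.3]{BRW}.
\item[(iii)] For all $j\ge1$ one has $\tr(Q^j)=\pp^j$ \cite[Theorem 1.4]{FHST}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{test}]
Lemmas~\ref{compare} and~\ref{different}(a), together with (ii) and (iii), give
\begin{equation}\label{chain}
\df(R)\subseteq\af(R)\subseteq\tau(R)\subseteq\tr(Q^{n-r})=\pp^{n-r}.
\end{equation}
The ideal $Q^{n-m}$ is generated in degree $r(n-m)$. By (i), its inclusion into $R$ therefore defines an injective homomorphism $\omega_R\to R$ of degree $r(n-m)-rn=-rm$. According to Lemma~\ref{different}(b), the ideal $\df(R)$ contains a nonzero form of degree $d-rm=r(n-r)$.

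By \eqref{chain}, this form lies in the lowest component of $\pp^{n-r}$. Since $\df(R)$ is $G$-stable, Lemma~\ref{irreducible} implies that $\pp^{n-r}\subseteq\df(R)$. Hence equality holds everywhere in \eqref{chain}.

The ring $\widehat R$ is a domain, because its associated graded ring is $R$. The module $Q^{n-r}\widehat R$ is maximal Cohen--Macaulay, and traces commute with flat base change. Thus
\[
\pp^{n-r}\widehat R=\df(R)\widehat R\subseteq\af(\widehat R)\subseteq\tau(\widehat R)\subseteq\tr(Q^{n-r}\widehat R)=\pp^{n-r}\widehat R,
\]
which proves the second assertion.
\end{proof}

In particular, among the traces of the nonzero maximal Cohen--Macaulay $R$-modules of all ranks there is a smallest one, and it is the trace of a module of rank one.

\section{The initial degree of the cohomology annihilator}

The upper bound in Section~1 depends on a special divisorial ideal, and over a factorial ring there are no such ideals to work with. In this section we test the elements of $\ca(R)$ on modules of dimension one instead. For curves this amounts to testing on the normalization, as in \cite{E}.

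Recall that the regularity of a standard graded Cohen--Macaulay algebra $R$ is $\dim R+a(R)$.

\begin{Theorem}\label{initial}
Let $R$ be a reduced standard graded Gorenstein $K$-algebra of dimension $d\ge1$, and let $\rho=d+a(R)$. Then
\[
\af(R)\subseteq\ca(R)\subseteq\mm^{\rho},
\]
and $\af(R)$ contains a nonzero form of degree $\rho$.
\end{Theorem}

The main step is the next lemma, in which $R$ need not be reduced.

\begin{Lemma}\label{line}
Let $R$ be a standard graded Gorenstein $K$-algebra of dimension $d\ge1$, and let $\qq$ be a graded prime ideal with $\dim R/\qq=1$. Then every form $x\in\ca(R)$ of degree less than $d+a(R)$ belongs to $\qq$.
\end{Lemma}

\begin{proof}
Put $a=a(R)$ and $w=\deg x$. Let $t\in R/\qq$ be a nonzero linear form. Then $(R/\qq)_t=K'[t,t^{-1}]$ for a finite field extension $K'$ of $K$. Set $V=K'[t]$. This is a graded Cohen--Macaulay $R$-module of dimension one. It is generated in degree $0$, and its annihilator is $\qq$.

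Since $R$ is Gorenstein, $\Ext^j_R(V,R)=0$ for $j\ne d-1$. Set $W=\Ext^{d-1}_R(V,R)$. By graded local duality, $W(a)$ is the graded $K$-dual of $H^1_\mm(V)=t^{-1}K'[t^{-1}]$. Therefore $W$ is concentrated in degrees $\ge a+1$.

Let $F$ be the minimal graded free resolution of $V$. Then $F_j$ is generated in degrees $\ge j$. Choose $i\ge d$ with $x\in\ca^i(R)$. Let $\Omega$ be the $i$th syzygy of $V$, and let $F_{<i}$ be the complex $F_{i-1}\to\dots\to F_0$. In the derived category of graded modules there is an exact triangle
\[
F_{<i}\longrightarrow V\stackrel{\eta}{\longrightarrow}\Omega[i]\longrightarrow F_{<i}[1].
\]
The class $\eta\in\Ext^i_R(V,\Omega)$ is annihilated by $x$. Hence multiplication by $x$, regarded as a morphism $V(-w)\to V$, lifts to a morphism $\xi\colon V(-w)\to F_{<i}$.

As $F_{<i}$ is a bounded complex of finite free modules,
\[
\RHom_R(V,F_{<i})\simeq\RHom_R(V,R)\otimes_RF_{<i}\simeq W[1-d]\otimes_RF_{<i}.
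\]
So $\xi$ is an element of degree $w$ in $H_{d-1}(W\otimes_RF_{<i})$. This module is a subquotient of $W\otimes_RF_{d-1}$, which is concentrated in degrees $\ge(a+1)+(d-1)=d+a$. Since $w<d+a$, we obtain $\xi=0$. It follows that $xV=0$, that is, $x\in\qq$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{initial}]
The ideal $\ca(R)$ is stable under all automorphisms of $R$, in particular under the action of $K^*$ given by the grading. Since $K$ is infinite, $\ca(R)$ is graded. The ring $R$ is reduced and all its components have dimension $d\ge1$, so the graded prime ideals $\qq$ with $\dim R/\qq=1$ intersect in zero. By Lemma~\ref{line}, there is no nonzero form of degree less than $\rho$ in $\ca(R)$. Thus $\ca(R)\subseteq\mm^\rho$.

The last assertion is Lemma~\ref{different}(b), applied to the isomorphism $\omega_R\to R$ of degree $a(R)$.
\end{proof}

\begin{Corollary}\label{homogeneous}
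In the situation of Theorem~\ref{initial}, suppose that $R_\rho$ is irreducible under some group of graded $K$-automorphisms of $R$. Then $\ca(R)=\af(R)=\mm^\rho$.
\end{Corollary}

\begin{proof}
The subspace $\af(R)\cap R_\rho$ is nonzero and stable under the group. Hence it equals $R_\rho$, which generates $\mm^\rho$.
\end{proof}

\begin{Example}
Let $R$ be the Pl\"ucker ring of the Grassmannian of $k$-planes in $K^n$, where $1\le k<n$. It is a Gorenstein domain of dimension $k(n-k)+1$ with $a(R)=-n$, and each $R_j$ is an irreducible $\GL_n(K)$-module. Therefore
\[
\ca(R)=\mm^{(k-1)(n-k-1)}.
\]
\end{Example}

\section{The cohomology annihilator of determinantal rings}

Let $r\ge1$. We consider the following three families of rings. In each case $X$ is an $n\times n$ matrix whose entries are indeterminates, subject only to the stated symmetry.
\begin{enumerate}
\item[(G)] $X$ is generic, $r<n$, $R=K[X]/I_{r+1}(X)$ and $\pp=I_r(X)R$.
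\item[(S)] $X$ is symmetric, $n-r$ is positive and odd, $R=K[X]/I_{r+1}(X)$ and $\pp=I_r(X)R$.
\item[(A)] $X$ is alternating, $2r+2\le n$, $R$ is the quotient of $K[X]$ by the Pfaffians of size $2r+2$, and $\pp\subseteq R$ is generated by the Pfaffians of size $2r$.
\end{enumerate}
These are exactly the singular Gorenstein rings among the determinantal and Pfaffian rings of the three types, see \cite{BV}, \cite{G} and \cite{KL}. All of them are domains. The table lists their dimensions and their $a$-invariants, for which we refer to \cite{BH1} and \cite{C}. Its last column defines an integer $s$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
 & \dim R & a(R) & s\\ \hline
\text{(G)} & r(2n-r) & -rn & n-r\\
\text{(S)} & r(2n-r+1)/2 & -rn/2 & (n-r+1)/2\\
\text{(A)} & r(2n-2r-1) & -rn & n-2r-1
\end{array}
\]
In each row we have
\begin{equation}\label{regularity}
\dim R+a(R)=rs.
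\end{equation}

\begin{Theorem}\label{gorenstein}
In each of the cases {\rm (G)}, {\rm (S)} and {\rm (A)},
\[
\ca(R)=\af(R)=\pp^{s}.
\]
\end{Theorem}

To pass from $R$ to a transversal slice we use the standard splitting of $\Ext$ along an algebra retract.

\begin{Lemma}\label{retract}
Let $R$ and $S$ be Noetherian rings, let $f\in R$, and let $\iota\colon S\to R_f$ and $\pi\colon R_f\to S$ be ring homomorphisms with $\pi\iota=\mathrm{id}_S$. Then $\pi(x)\in\ca(S)$ for all $x\in\ca(R)$.
\end{Lemma}

\begin{proof}
Let $x\in\ca^i(R)$. Every $R_f$-module is the localization of an $R$-module, so $x\in\ca^i(R_f)$. Let $M$ and $N$ be $S$-modules, and regard them as $R_f$-modules through $\pi$. Restriction of scalars along $\pi$ and $\iota$ gives maps
\[
\Ext^j_S(M,N)\longrightarrow\Ext^j_{R_f}(M,N)\longrightarrow\Ext^j_S(M,N)
\]
whose composition is the identity. The first map is therefore injective, and it is $R_f$-linear. Hence $\pi(x)$ annihilates $\Ext^j_S(M,N)$ for $j\ge i$.
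\end{proof}

\begin{proof}[Proof of Theorem~\ref{gorenstein}]
We first extend the notation of Section~1. In the cases (S) and (A), the group $G=\GL_n(K)$ acts by $X\mapsto gXg^T$. In case (S) we let $\delta_i$ be the upper left $i$-minor, and in case (A) the Pfaffian of the upper left $2i\times2i$ block. With $\delta_\lambda$ and $M_\lambda$ defined as before, \eqref{decomposition} is again a decomposition into pairwise non-isomorphic irreducible $G$-modules, see \cite{A} and \cite{AD}.

Lemma~\ref{irreducible} remains valid as well. Indeed, put $c=2$ in case (S) and $c=1$ in case (A). With respect to the action of $\diag(t,1,\dots,1)$, each of the given generators of $\pp$ has weight at most $c$, and $\delta_\lambda$ has weight $c\lambda_1$. So if $\delta_\lambda$ lies in the component of $\pp^j$ of degree $rj$, then $\lambda_1\le j$, and hence $\lambda=(j,\dots,j)$.

Next we show that $\ca(R)\subseteq\pp^s$. Write
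\[
X=\begin{pmatrix}X_0&B\\ C&D\end{pmatrix},
\]
where $X_0$ has size $r-1$ in the cases (G) and (S), and size $2r-2$ in case (A). Set $f=\delta_{r-1}$, with $\delta_0=1$, so that $X_0$ is invertible over $R_f$. Let $X'$ be a matrix of new indeterminates of the same type and size as $D$. Let $S$ be the quotient of $K[X']$ by the $2$-minors in the cases (G) and (S), and by the Pfaffians of size $4$ in case (A). Then $S$ belongs to the same family as $R$, with $r$ replaced by $1$ and with the same value of $s$. By \eqref{regularity}, $\dim S+a(S)=s$.

Let $E$ be the identity matrix of the size of $X_0$ in the cases (G) and (S). In case (A), let $E$ be the block diagonal matrix with $r-1$ blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. We define $K$-algebra homomorphisms
\[
\iota\colon S\to R_f,\quad X'\mapsto D-CX_0^{-1}B,
\qquad\quad
\pi\colon R_f\to S,\quad X\mapsto\begin{pmatrix}E&0\\0&X'\end{pmatrix}.
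\]
Since $R$ and $S$ are domains, the defining relations can be checked over the fields of fractions. There they follow from the formula $\rank X=\rank X_0+\rank(D-CX_0^{-1}B)$. Moreover, $\pi(\delta_i)=1$ for $i<r$. So both maps are well defined, and clearly $\pi\iota=\mathrm{id}_S$.

Now let $\delta_\lambda\in\ca(R)$. The element $\pi(\delta_r)$ is $x'_{11}$ in the cases (G) and (S), and $x'_{12}$ in case (A). Hence $\pi(\delta_\lambda)$ is a nonzero form of degree $\lambda_r$. It belongs to $\ca(S)$ by Lemma~\ref{retract}, and so $\lambda_r\ge s$ by Theorem~\ref{initial}. This shows that $\delta_\lambda\in\pp^s$, and thus $M_\lambda\subseteq\pp^s$. As $\ca(R)$ is $G$-stable, we conclude that $\ca(R)\subseteq\pp^s$.

Finally, we apply Theorem~\ref{initial} to $R$ itself. By \eqref{regularity}, the ideal $\af(R)$ contains a nonzero form of degree $rs$. By what we have just proved, this form lies in the lowest component of $\pp^s$. Since $\af(R)$ is $G$-stable, Lemma~\ref{irreducible} yields $\pp^s\subseteq\af(R)\subseteq\ca(R)\subseteq\pp^s$.
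\end{proof}

For rectangular matrices we obtain the following bounds.

\begin{Corollary}\label{bounds}
Let $R$ and $\pp$ be as in Theorem~\ref{test}. Then
\[
\pp^{n-r}\subseteq\ca(R)\subseteq\pp^{m-r}.
\]
\end{Corollary}

\begin{proof}
The first inclusion follows from Theorem~\ref{test}. Let $S$ be the ring defined by the $(r+1)$-minors of the first $m$ columns of $X$. Setting the other columns equal to zero defines a retraction $R\to S$ which sends $\delta_\lambda$ to $\delta_\lambda$. If $\delta_\lambda\in\ca(R)$, then $\delta_\lambda\in\ca(S)$ by Lemma~\ref{retract}. The proof of Theorem~\ref{gorenstein} then shows that $\lambda_r\ge m-r$. Since $\ca(R)$ is $G$-stable, the second inclusion follows.
\end{proof}

Our last result shows that the upper bound is attained for matrices with two rows. So for rings which are not Gorenstein, $\af(R)$ can be an arbitrarily high power of $\ca(R)$.

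\begin{Proposition}\label{scroll}
Let $X$ be a $2\times n$ matrix of indeterminates with $n\ge2$, and let $R=K[X]/I_2(X)$. Then $\af(R)=\mm^{n-1}$ and $\ca(R)=\mm$.
\end{Proposition}

\begin{proof}
Let $d=\dim R$. In view of Theorem~\ref{test} and Corollary~\ref{bounds}, it is enough to show that $\mm\subseteq\ca^{2d+2}(R)$. Since $R$ is regular outside $\mm$, the modules $\Ext^j_R(M,N)$ with $j>d$ are supported at $\mm$. We may therefore work over $T=\widehat R$, whose maximal ideal we denote by $\nn$.

The ring $R$ has minimal multiplicity. Thus, if $y_1,\dots,y_d$ is a linear system of parameters and $J=(y_1,\dots,y_d)T$, then $\nn^2=J\nn$. Put $A=K[y_1,\dots,y_d]$. Recall that a maximal Cohen--Macaulay $T$-module $U$ with $\nn U=JU$ is called an Ulrich module. It is free over $\widehat A$ and satisfies $\nn^jU=J^jU$ for all $j$. So its $\nn$-adic associated graded module $\gr U$ is a free $A$-module generated in degree $0$.

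We begin with two standard facts. Let $0\to U'\to F_0\to U\to0$ be a minimal free cover of a maximal Cohen--Macaulay module. Then $U'/JU'$ embeds into $\nn F_0/JF_0$, which is annihilated by $\nn$. Hence $U'$ is Ulrich. In particular, all syzygies of order greater than $d$ in a minimal resolution are Ulrich.

Suppose next that $U$ is Ulrich as well, and choose an $\widehat A$-linear splitting $F_0=U'\oplus U''$. Then $\nn F_0=U'+JF_0=U'\oplus(y_1,\dots,y_d)U''$, and therefore
\[
U'\cap\nn^{j+1}F_0=U'\cap J^j\nn F_0=\nn^jU'\qquad\text{for all } j\ge0.
\]
Let $F$ be the minimal free resolution of $U$, and filter $F_i$ by the submodules $\nn^{j-i}F_i$. The last formula, applied to all syzygies, shows that $\gr F$ is a linear resolution of $\gr U$ over $R$.

Now let $U$ and $V$ be Ulrich modules, and let $C=\Hom_T(F,V)$. If we filter $C^i$ by the submodules $\nn^{j+i}C^i$, the associated graded complex is $D=\Hom_R(\gr F,\gr V)$. Here $D^i$ is a free $A$-module generated in degree $-i$. For $i>0$ the module $H^i(D)=\Ext^i_R(\gr U,\gr V)$ has finite length, because $\gr U$ is maximal Cohen--Macaulay and $R$ has an isolated singularity. The two spectral sequences for the local cohomology of $D$ therefore give
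\[
H^{d+1}(D)\cong H^{1}\big(H^d_\mm(D)\big).
\]
The right hand side is a subquotient of $H^d_\mm(D^1)$, which is concentrated in degrees $\le-d-1$. Thus $H^{d+1}(D)$ vanishes in all degrees greater than $-d-1$.

It follows that for $j\ge1$, every cocycle in $\nn^jC^{d+1}$ differs by a coboundary from a cocycle in $\nn^{j+1}C^{d+1}$. By Krull's intersection theorem, every cocycle in $\nn C^{d+1}$ is a coboundary. Hence $\nn\Ext^{d+1}_T(U,V)=0$.

Finally, let $M$ and $N$ be arbitrary $T$-modules. Let $U$ be the $(d+1)$st syzygy of $M$, and let $V$ be the $(d+1)$st syzygy of $U$. Every element of $\Ext^{2d+2}_T(M,N)\cong\Ext^{d+1}_T(U,N)$ is the image of the canonical class in $\Ext^{d+1}_T(U,V)$ under some homomorphism $V\to N$. So it is annihilated by $\nn$. Replacing $M$ by its syzygies, we obtain the same in all higher degrees.
\end{proof}

\end{document}
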